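\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}

\title{On the profinite rigidity of surface groups via mod 2 cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of Wilton's theorem that surface groups are profinitely rigid among limit groups. Beyond the cyclic hierarchy of a limit group, it uses only covering spaces and linear algebra mod 2.
\end{abstract}

The finite quotients of a finitely generated group $G$ are recorded by its profinite completion $\widehat{G}$, and $G$ is \emph{profinitely rigid} in a class of groups if no other member of the class has the same completion. The best-known problem on the subject is due to Remeslennikov \cite[Question 15]{NRR}.

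\begin{question}[Remeslennikov]
Are free groups of finite rank profinitely rigid among finitely generated, residually finite groups?
\end{question}

This appears to be open, as does the same question for surface groups, but both have been settled within a smaller class. A \emph{limit group} is a finitely generated group in which every finite subset is mapped injectively by some homomorphism to a free group. Wilton proved that free groups are profinitely rigid among limit groups \cite[Corollary D]{W18}, and then did the same for surface groups \cite[Theorem 2]{W21}.

\begin{theorem}[Wilton]\label{thm: main}
If $\Sigma$ is a closed surface and $G$ is a limit group with $\widehat{G}\cong\widehat{\pi_1\Sigma}$, then $G\cong\pi_1\Sigma$.
\end{theorem}

Wilton's deduction is brief, but it rests on two substantial theorems: non-free limit groups contain surface subgroups \cite{W18}, and limit groups virtually retract onto their finitely generated subgroups \cite{W08}. Fruchter and Morales gave a second proof, using the same two theorems to compute virtual second Betti numbers \cite{FM}. A third, by Jaikin-Zapirain and Morales \cite{JM}, goes through $L^2$-Betti numbers, group algebras of RFRS groups and the classification of Poincar\'e duality groups of dimension two. All three also depend on the following basic theorem of Kharlampovich--Myasnikov \cite{KM} and Sela \cite{Sela} (see also \cite[\S1 and \S7]{Gui}).

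\begin{theorem}[Kharlampovich--Myasnikov, Sela]\label{thm: hierarchy}
Every limit group is built from finitely generated free abelian groups in finitely many steps, each an amalgamated product $A*_CB$ or an HNN extension $A*_C$ with $C$ trivial or infinite cyclic.
\end{theorem}

(Surface groups are usually listed as building blocks too, but they split over $\Z$ into free groups.) Finitely generated subgroups of limit groups are limit groups, so we may induct on the least number of steps.

This note proves Theorem \ref{thm: main} from Theorem \ref{thm: hierarchy} and textbook facts alone. The idea is to construct mod 2 cycles instead of surfaces. To assemble a surface from local pieces, one has to solve a delicate system of gluing equations. The local pieces of mod 2 cycles form vector spaces, and the equations are solved by using every piece equally often.

\medskip

From now on, (co)homology has coefficients in $\Z/2$, covers are finite-sheeted but possibly disconnected, and a \emph{surface group} is the fundamental group of a closed aspherical surface. We write $\beta(G)\geq m$ if $G$ has a subgroup $G_0$ of finite index such that $\dim H_2(K)\geq m$ for every $K$ of finite index in $G_0$. For instance, surface groups have $\beta\geq1$. Since free groups are torsion-free and residually $p$ for every prime $p$, a limit group $G$ has the following property.
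\begin{itemize}
\item[(P)] For every $g\in G\smallsetminus\{1\}$ and $N\geq 1$, there is a finite quotient of $G$ in which the order of $g$ is divisible by $N$.
\end{itemize}

In the four lemmas below, $G$ is a limit group. Given a splitting $G=A*_CB$ or $G=A*_C$ as in Theorem \ref{thm: hierarchy}, we use the usual $K(G,1)$,
\[
X=V\cup_{f_0,f_1}(E\times[0,1])\,.
\]
Here $V=V_A\sqcup V_B$ or $V=V_A$, where $V_A$ and $V_B$ are classifying spaces for $A$ and $B$; the space $E$ is a point or a circle; and $f_0,f_1:E\to V$ are the attaching maps. A cover $V'\to V$ pulls back along $f_i$ to a cover $E'_i\to E$. To extend $V'$ to a cover $X'\to X$ is to choose an isomorphism $E'_0\cong E'_1$ of covers of $E$, and we then write $E'$ for either. The components of $V'$ and of $E'\times[0,1]$ are the \emph{vertex spaces} and \emph{cylinders} of $X'$. They form the vertices and edges of its \emph{underlying graph}.

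\begin{lemma}\label{lem: glue}
Let $V'\to V$ be an $n$-sheeted cover. Colour each component of $E'_0\sqcup E'_1$ red or blue, and suppose that the red parts of $E'_0$ and $E'_1$ have the same degree over $E$. Then there is a cover $X''\to X$ such that $V''\to V$ factors through a surjection $V''\to V'$, and the two ends of each cylinder of $X''$ inherit the same colour.
\end{lemma}
\begin{proof}
By (P), there is a regular cover $\bar X\to X$ whose cylinders all have the same degree $m$, with $m$ divisible by $n!$ if $E$ is a circle. Let $V''=V'\times_V\bar V$, so that $E''_i=E'_i\times_E\bar E$. The degree of each component of $E'_i$ divides $m$, so each component of $E''_i$ has degree exactly $m$. Hence $E''_0$ and $E''_1$ have equally many red components, and equally many blue ones. Define $X''$ by a colour-preserving isomorphism $E''_0\cong E''_1$.
\end{proof}

Taking several copies of each cover to equalise degrees, and colouring everything blue, we obtain a useful special case.
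\begin{itemize}
\item[(Q)] Given a connected cover of each component of $V$, there is a connected cover of $X$ whose vertex spaces all factor through the given covers.
\end{itemize}

The next lemma lets us read second cohomology from the profinite completion. It is part of the fact that limit groups are good \cite{GJZ}, but a direct proof is short.

\begin{lemma}\label{lem: good}
The natural map $H^2(\widehat{\Gamma})\to H^2(\Gamma)$ is injective for every group $\Gamma$, and bijective for the limit group $G$.
\end{lemma}
\begin{proof}
View classes as central extensions by $\Z/2$. If a profinite extension of $\widehat\Gamma$ splits over $\Gamma$, then the splitting extends to $\widehat\Gamma$, which proves injectivity. If an extension of $G$ splits over a subgroup of finite index, then it is pulled back from a finite quotient of $G$, as one sees by factoring out the normal core of the image of the splitting. So it suffices to show that every $\alpha\in H^2(G)$ vanishes on a subgroup of finite index.

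We induct using Theorem \ref{thm: hierarchy}. If $G=\Z^r$, then $\alpha$ is a sum of products of classes of degree one, so it vanishes on $(2\Z)^r$. Otherwise, by induction and (Q), there is a connected cover $X'$ such that $\alpha$ vanishes on $V'$. On $X'$, therefore, $\alpha$ comes from $H^2(X',V')\cong H^1(E')$. By (P), there is a connected cover $X''\to X'$ that unwraps every circle of $E'$ with even degree. Then $H^1(E')\to H^1(E'')$ is zero, so $\alpha$ vanishes on $X''$.
\end{proof}

We now look for second homology. If a vertex group has some, we duplicate it.

\begin{lemma}\label{lem: vertex}
If $A\neq G$ and $\beta(A)\geq 1$, then $\beta(G)\geq 2$.
\end{lemma}
\begin{proof}
Choose a connected cover of $V_A$ all of whose connected covers have $H_2\neq0$. In the amalgamated case $C\neq B$, so $B$ has a finite quotient onto which $C$ does not surject: take a non-abelian one if $B$ is non-abelian, and a non-trivial finite quotient of $B/C$ otherwise. Choose the corresponding cover of $V_B$. Apply (Q) to obtain $X'$, and note that each vertex space over $V_B$ meets at least two cylinders.

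If $X'$ has only one vertex space over $V_A$, then its underlying graph contains a circuit, and we replace $X'$ by the cover induced by a connected double cover of that graph. So we may assume that $X'$ has at least two. Every connected cover $X''$ of $X'$ then has $\dim H_2(V'')\geq2$, and $H_2(V'')$ injects into $H_2(X'')$ because $H_3(X'',V'')\cong H_2(E'')=0$.
\end{proof}

The heart of the matter is the case of free vertex groups.

\begin{lemma}\label{lem: free}
If the vertex groups are free, then $G$ is free, or $G$ is a surface group, or $\beta(G)\geq2$.
\end{lemma}
\begin{proof}
If $C$ is trivial then $G$ is free. Otherwise, take $V$ to be a finite graph and $w=f_0\sqcup f_1:S\to V$ to be a combinatorial immersion, where $S$ is a pair of subdivided circles. The \emph{Whitehead graph} $W_x$ of a vertex $x$ of $V$ has a vertex for each half-edge at $x$, and an edge for each vertex of $S$ over $x$, joining the two distinct half-edges that $w$ uses there. For an edge $e$ of $V$, let $L_e$ be the set of edges of $S$ over $e$. If $h$ is either half of $e$, we identify $L_e$ with the set of edges of the Whitehead graph incident at $h$.

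\smallskip
\emph{Step 1: we may assume that $w$ is onto and every $W_x-h$ is connected.} Replacing $V$ by $w(S)$ makes $w$ onto, and only removes a free group as a free factor of $G$. Suppose then that the vertices of $W_x-h$ fall into two non-empty sets $P_1,P_2$ with no edge between them. Split $x$ into two vertices $x_1,x_2$, attaching the half-edges in $P_i$ to $x_i$, and replace the edge containing $h$ by two copies, whose $h$-ends are attached to $x_1$ and $x_2$ respectively. Folding these copies together is a homotopy equivalence back to $V$, and $w$ lifts to an immersion that visits both $x_1$ and $x_2$. This move increases the number of vertices of $w(S)$, which is bounded by the number of vertices of $S$. Alternating the two moves, we therefore arrive at a space $X$ of the required form, with $G\cong\pi_1X*F$ and $F$ free. By Lemma \ref{lem: vertex}, if the conclusion holds for $\pi_1X$ then it holds for $G$.

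If some $|L_e|=1$, then $X$ collapses to a graph and $G$ is free. If every $|L_e|=2$, then every $W_x$ is connected and 2-valent, so $X$ is a closed surface. We may thus assume that every $|L_e|\geq2$, and that some $|L_e|\geq3$.

\smallskip
\emph{Step 2: a cover of $V$.} Let $Z_x$ be the vector space of mod 2 cycles in $W_x$, viewed as sets of edges, and let $Z_e$ be the vector space of subsets of $L_e$ of even size. For each half $h$ of $e$, based at $x$ say, keeping only the edges incident at $h$ defines a linear map $Z_x\to Z_e$. It is onto, because any two edges at $h$ are completed to a cycle by a path in $W_x-h$. In particular, its fibres all have the same size.

Let $n$ be a common multiple of the numbers $|Z_x|$. Over each vertex $x$ take $n$ vertices labelled by $Z_x$, and over each edge $e$ take $n$ edges labelled by $Z_e$, using every label equally often. For each half $h$ of $e$, we can attach the $h$-ends of these $n$ edges bijectively to the $n$ vertices over $x$, so that vertex labels map to edge labels. This defines an $n$-sheeted cover $V'\to V$.

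A vertex or edge of $S'=E'_0\sqcup E'_1$ is a pair $(s,c)$, where $s$ is a vertex or edge of $S$ and $c$ is a lift of $w(s)$ to $V'$. Colour it red if $s$ belongs to the label of $c$, and blue otherwise. An edge has the same colour as its endpoints, so each component of $S'$ has a single colour. Since $|L_e|\geq2$, each $s\in L_e$ belongs to exactly half of the members of $Z_e$. So the red parts of $E'_0$ and $E'_1$ both have degree $n/2$.

\smallskip
\emph{Step 3: two cycles.} Lemma \ref{lem: glue} now provides a cover $X''$ with red and blue cylinders. Edge labels have even size, so the red cylinders run over each edge of $V''$ an even number of times. Their sum is therefore a mod 2 cycle. Since some $|L_e|\geq3$, some edge label is neither empty nor all of $L_e$, so some component of $X''$ has cylinders of both colours.

Let $Y$ be a connected regular cover of $X$ that factors through this component. The red cylinders of $Y$ form a non-zero cycle $z$ which omits some cylinder. The deck group permutes the cylinders transitively, so $z$ has a translate $z'\neq z$. The cycles $z$ and $z'$ remain distinct and non-zero, hence linearly independent, when pulled back to any cover of $Y$. These covers are aspherical 2-complexes, so $\beta(G)\geq2$.
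\end{proof}

\begin{proposition}\label{prop: trichotomy}
If $G$ is a limit group, then $G$ is free, or $G$ is a surface group, or $\beta(G)\geq2$.
\end{proposition}
\begin{proof}
We induct using Theorem \ref{thm: hierarchy}. The group $\Z^r$ is free if $r\leq1$, is a surface group if $r=2$, and has $\beta\geq3$ if $r\geq3$. Otherwise, $G$ splits with vertex groups that are proper subgroups and satisfy the proposition. If one of them is not free, then it has $\beta\geq1$ and Lemma \ref{lem: vertex} applies. If all are free, then Lemma \ref{lem: free} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Each subgroup $K$ of finite index in $G$ is a limit group, and $\widehat{K}\cong\widehat{\pi_1\Sigma'}$ for some connected cover $\Sigma'$ of $\Sigma$. By Lemma \ref{lem: good},
\[
\dim H_2(K)=\dim H^2(\widehat K)\leq\dim H^2(\pi_1\Sigma')\leq 1\,,
\]
so $G$ is free or a surface group, by Proposition \ref{prop: trichotomy}.

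The profinite completion of a finitely generated group determines its abelianisation, and the abelianisation of the fundamental group determines a closed surface. So we are done if $G$ is a surface group or trivial. If $G$ were free of rank $r\geq1$, then $\Sigma$ would have torsion-free integral homology, and so be orientable. But a subgroup of index two in $G$ has odd rank $2r-1$, whereas every cover of $\Sigma$ has even first Betti number.
\end{proof}

The rigidity of free groups, which was an input to the proof in \cite{W21}, comes out of the same argument.

\begin{corollary}[{\cite[Corollary D]{W18}}]
If $F$ is a free group of finite rank and $G$ is a limit group with $\widehat G\cong\widehat F$, then $G\cong F$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem: good}, every subgroup of finite index in $G$ has $H_2=0$. So $G$ is free by Proposition \ref{prop: trichotomy}, and the abelianisation determines its rank.
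\end{proof}

\begin{remark}
Wilton deduces from Theorem \ref{thm: main} that the orientable and the non-orientable surface words form profinitely closed subsets of a free group \cite[Corollary 4]{W21}. That deduction applies unchanged.
\end{remark}

\begin{remark}
The cycles built in Lemma \ref{lem: free} need not lift to integral cycles, and the argument gives no new proof that surface subgroups exist.
\end{remark}

\subsection*{Acknowledgements}

Several ideas here are borrowed. Proposition \ref{prop: trichotomy} is a variant of the mod 2 case of a theorem of Fruchter and Morales \cite[Theorem A]{FM}, and the route from it to Theorem \ref{thm: main} is theirs; the contribution of this note is its direct proof. Building covers by matching degrees, as in Lemma \ref{lem: glue}, is a technique of Wise \cite{Wise}, and the criterion used in Lemma \ref{lem: good} is Serre's \cite[\S I.2.6]{Serre}. Step 1 of Lemma \ref{lem: free} is Whitehead's cut-vertex argument \cite{Wh}, in the unfolding form used in \cite{W18}. Kim and Oum \cite{KO} and Wilton \cite{W18} glue pieces of Whitehead graphs to build surfaces, and the equal weights in Step 2 are in the spirit of Woodhouse's proof of Leighton's theorem \cite{Woo}. Garrido and Jaikin-Zapirain earlier used linear algebra over finite fields, in a different way, to detect free factors profinitely \cite{GJ}.

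\end{document}
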